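\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bn}{\mathbf n}
\newcommand{\ii}{\mathrm i}
\newcommand{\del}{\partial}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\rank}{rank}
\numberwithin{equation}{subsection}

\begin{document}

\title{Common Steklov eigenvalues of cuboids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Steklov problem, cuboids, inverse spectral problem, multiplicities, o-minimality, functional transcendence.}

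\begin{abstract}
We prove that the Steklov spectra of two non-congruent cuboids of the same dimension are almost disjoint. The number of coincidences among their first $K$ eigenvalues is at most a power of $\log K$, with constants that depend only on the dimension. This establishes, in a much stronger form, the conjecture of Girouard, Lagac\'e, Polterovich and Savo that Steklov isospectral cuboids are isometric. For a single cuboid we show that, with equally few exceptions, the multiplicities are exactly those forced by symmetry. Both statements fail for the Dirichlet Laplacian. Our approach treats coincidences of eigenvalues as integer points on a transcendental set. We show, using a theorem of Ax, that this set contains no algebraic arc, and then apply the point counting theorem of Binyamini, Novikov and Zak.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Spectral determination for the Steklov problem}
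Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain. The Steklov problem
\[
\Delta u=0\ \text{ in }\Omega,\qquad \del_n u=\sigma u\ \text{ on }\del\Omega,
\]
has a discrete spectrum $0=\sigma_0<\sigma_1\le\sigma_2\le\dotsb$, which we list with multiplicities. How much of $\Omega$ does this sequence determine? Balls are determined among smooth domains. This is due to Polterovich and Sher \cite{PS} for $d=3$ and connected boundary, and to Speciel \cite{Sp} in general. On the other hand, Hu, Shi and Tang \cite{HST} have recently constructed non-congruent, strictly convex planar domains with the same Steklov spectrum.

Among domains with edges, the model case is that of the \emph{cuboids}
\[
\Omega=(-a_1,a_1)\times\dotsb\times(-a_d,a_d),\qquad a_1,\dotsc,a_d>0,\quad d\ge2 .
\]
Girouard, Lagac\'e, Polterovich and Savo \cite{GLPS} obtained two-term spectral asymptotics for cuboids. They proved that the spectrum determines a rectangle among rectangles and a cube among cuboids, and they conjectured that it determines every cuboid among cuboids \cite[Conjecture 1.9]{GLPS}. We show that much more is true: different cuboids have hardly any eigenvalues in common.

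\subsection{Main result}
There is one obvious source of common eigenvalues. If $u$ is a Steklov eigenfunction on $\Omega_0$, then $u(x)u(y)$ is a Steklov eigenfunction on $\Omega_0\times\Omega_0$ with the same eigenvalue. We call two cuboids \emph{related} if they are congruent to Cartesian powers $\Omega_0^{p}$ and $\Omega_0^{p'}$, $p,p'\ge1$, of the same cuboid $\Omega_0$ of dimension at least two. Cuboids of equal dimension are related if and only if they are congruent.

\begin{thm}\label{thm:main}
For every $d\ge2$ there are constants $C$ and $\kappa$, depending only on $d$, with the following property. If $\Omega$ and $\Omega'$ are cuboids of dimensions at most $d$ that are not related, then for all $K\ge2$,
\begin{equation}\label{eq:main}
\#\bigl\{(j,l)\,:\,1\le j,l\le K,\ \ \sigma_j(\Omega)=\sigma_l(\Omega')\bigr\}\le C(\log K)^{\kappa}.
\end{equation}
In particular, this holds for any two non-congruent cuboids in $\R^d$.
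\end{thm}

\begin{rem}
No Diophantine or genericity condition is imposed on the side lengths. The constants remain the same when the cuboids degenerate or approach each other.
\end{rem}

\begin{rem}\label{rem:sharp}
The hypothesis is necessary. For related cuboids, the left-hand side of \eqref{eq:main} grows at least like a positive power of $K$; see subsection \ref{sec:sharp}.
\end{rem}

\begin{rem}
Nothing of this kind holds for the Dirichlet Laplacian. For example, every Dirichlet eigenvalue of a cuboid $\Omega$ is also a Dirichlet eigenvalue of $2\Omega$.
\end{rem}

\subsection{Outline of the proof}
Separation of variables attaches to each positive eigenvalue a label $\bn\in\N_0^d$, where $\N_0=\{0,1,2,\dotsc\}$. The label records the number of zeros of each factor of the eigenfunction. A common eigenvalue of two cuboids thus gives a pair of labels, and for the first $K$ eigenvalues the entries of these labels are at most $K$.

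We allow the labels to be real, and remove the pairs whose eigenvalues agree for a trivial reason. What remains is a finite union of sets $X_\tau$, defined by polynomials, exponentials and arctangents. By a theorem of Binyamini, Novikov and Zak \cite{BNZ}, such a set has only polylogarithmically many integer points outside the algebraic arcs that it contains.

The main step, Proposition \ref{prop:arcs}, shows that $X_\tau$ contains no such arc. Along an arc, Ax's theorem \cite{Ax} bounds from below the transcendence degree of the field generated by the eigenvalue $\sigma$ and the frequencies of the factors. Harmonicity of the eigenfunctions gives an upper bound, and the two bounds match exactly. This forces $\sigma$ to be transcendental over the frequencies. The multiplicative relations between the phases then become identities in $\sigma$. Comparing zeros and poles, we match the sides of the first cuboid with those of the second.

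\subsection{Discussion}
Theorem \ref{thm:main} depends on the exact secular equations, and is not visible in the spectral asymptotics. The eigenvalues carried by a pair of opposite faces depend on the distance between these faces only through exponentially small terms; compare \cite[Section 2.3]{GLPS}. Two cuboids that differ in a single side therefore have a positive proportion of exponentially close eigenvalues. Theorem \ref{thm:main} says that these are almost never equal.

The theorem may be compared with the spectral ``strong multiplicity one'' theorems of Bhagwat and Rajan \cite{BR} and of Kelmer \cite{Ke} for locally symmetric spaces. There the spectra are assumed to agree \emph{outside} a small set. Here it is enough that they agree \emph{on} a very sparse set.

The closest earlier work on coincidences of eigenvalues concerns the Robin Laplacian on rectangles. Rudnick and Wigman \cite{RW} proved that, for small Robin parameter, the square has only the multiplicities due to symmetry, and that the multiplicities are bounded when the squared aspect ratio is badly approximable. Laugesen \cite{La} showed that a rectangle is determined by its first two Robin eigenvalues.

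The combination of point counting with functional transcendence comes from Diophantine geometry, where it is associated with the work of Pila and Wilkie \cite{PW} and of Pila and Zannier \cite{PZ}. Our contribution is to set up the spectral problem in this form and to prove Proposition \ref{prop:arcs}. We have not computed $C$ or $\kappa$. The argument compares cuboids only with cuboids, and it does not decide whether there are Steklov isospectral Lipschitz domains in dimension $d\ge3$.

\subsection{Multiplicities and spectral determination}
The same method applies to a single cuboid. Let $G(\Omega)$ be the group of those permutations of the coordinates that preserve $\Omega$. We call a positive Steklov eigenvalue \emph{regular} if its eigenspace is spanned by the images under $G(\Omega)$ of one separated eigenfunction. If the sides have pairwise distinct lengths, then regular means simple.

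\begin{thm}\label{thm:mult}
For every $d\ge2$ there are constants $C$ and $\kappa$, depending only on $d$, such that for every cuboid $\Omega\subset\R^d$ and every $K\ge2$:
\begin{itemize}
\item[(i)] all but at most $C(\log K)^\kappa$ of the eigenvalues $\sigma_1,\dotsc,\sigma_K$ are regular;
\item[(ii)] the multiplicity of $\sigma_K$ is at most $C(\log K)^\kappa$.
\end{itemize}
\end{thm}

The asymptotics of \cite[Theorem 1.1]{GLPS} give only a power bound on the multiplicities when $d\ge3$; it is $O(K^{1/3})$ for $d=3$. For the Dirichlet Laplacian on a cube, the first $K$ eigenvalues take $O(K^{2/d})$ distinct values, so their average multiplicity is at least of order $K^{1-2/d}$.

Theorem \ref{thm:main} has the following consequences for the inverse problem.

\begin{cor}\label{cor:sparse}
Let $\Omega,\Omega'\subset\R^d$ be cuboids, and let $S$ be the set of $j\ge1$ such that $\sigma_j(\Omega)$ is a Steklov eigenvalue of $\Omega'$. If
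\[
\limsup_{K\to\infty}\frac{\#(S\cap[1,K])}{(\log K)^\kappa}=\infty,
\]
with $\kappa$ as in Theorem \ref{thm:main}, then $\Omega$ and $\Omega'$ are congruent. In particular, Steklov isospectral cuboids are isometric.
\end{cor}

\begin{cor}\label{cor:unions}
Consider two open sets in $\R^d$, each a union of finitely many congruent copies of cuboids with pairwise disjoint closures. If their Steklov spectra coincide, then their components can be paired off into congruent pairs.
\end{cor}

We do not know whether the logarithms are needed.

\begin{conj}
Theorems \ref{thm:main} and \ref{thm:mult} hold with $\kappa=0$.
\end{conj}

\subsection*{Plan of the paper}
In Section \ref{sec:labels} we label the eigenvalues and formulate a counting statement, Proposition \ref{prop:count}, from which all our results follow. It is proved in Section \ref{sec:counting}, together with Theorem \ref{thm:main}. Theorem \ref{thm:mult} and the corollaries are proved in Section \ref{sec:further}. In Appendix \ref{app} we derive from \cite{BNZ} the form of the point counting theorem that we use.

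\section{Eigenfunctions and their labels}\label{sec:labels}

This section is a reformulation of the separation of variables in \cite[Section 2]{GLPS}. In particular, the use of the Robin problem to obtain completeness is taken from there.

\subsection{The problem on an interval}
For $a>0$ and $\sigma>0$, consider the Robin problem
\[
-\varphi''=\lambda\varphi\ \text{ on }(-a,a),\qquad \pm\varphi'(\pm a)=\sigma\varphi(\pm a).
\]
Its eigenvalues $\lambda_0(a,\sigma)<\lambda_1(a,\sigma)<\dotsb$ are simple. The eigenfunction $\varphi_n$ has exactly $n$ zeros, and is even or odd according to the parity of $n$. If $\varphi_n$ is normalized in $L^2$, then
\[
\del_\sigma\lambda_n(a,\sigma)=-\varphi_n(a)^2-\varphi_n(-a)^2<0,
\]
so each $\lambda_n$ is strictly decreasing in $\sigma$.

\begin{lem}\label{lem:interval}
Let $n\in\N_0$, $\lambda=\lambda_n(a,\sigma)$ and $b=\sqrt{|\lambda|}$.
\begin{itemize}
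\item[(T)] If $\lambda>0$, then $ab+\arctan(\sigma/b)=\pi n/2$.
\item[(H)] If $\lambda<0$, then $n\in\{0,1\}$ and $b+\sigma=(-1)^ne^{2ab}(b-\sigma)$.
\item[(L)] If $\lambda=0$, then $n=1$ and $a\sigma=1$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\lambda>0$ and put $\theta=\arctan(\sigma/b)\in(0,\pi/2)$. For $\varphi=\cos bx$, the boundary condition reads $\sin(ab+\theta)=0$. Hence $ab+\theta=r\pi$ for an integer $r$, and $\varphi$ has $2r$ zeros. For $\varphi=\sin bx$, it reads $\cos(ab+\theta)=0$. Hence $ab+\theta=r\pi+\pi/2$, and $\varphi$ has $2r+1$ zeros. This proves (T).

If $\lambda<0$, then either $\varphi=\cosh bx$, $n=0$ and $\sigma=b\tanh ab$, or $\varphi=\sinh bx$, $n=1$ and $\sigma=b\coth ab$. In both cases we obtain (H). If $\lambda=0$, then $\varphi$ is not constant because $\sigma>0$. Thus $\varphi=x$, which gives (L).
\end{proof}

\subsection{Labels}
Let $\Omega$ be the cuboid with parameters $a_1,\dotsc,a_d$. For $\bn\in\N_0^d$ set
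\[
E_\bn(\sigma)=\sum_{j=1}^d\lambda_{n_j}(a_j,\sigma).
\]
This function is strictly decreasing, so it has at most one positive zero. If it has one, we denote this zero by $\sigma(\bn)$ and call $\bn$ a \emph{label} of $\Omega$.

\begin{lem}\label{lem:labels}
For $\sigma>0$, the products $\prod_j\varphi_{n_j}(x_j)$, taken over the labels $\bn$ with $\sigma(\bn)=\sigma$, form a basis of the Steklov eigenspace of $\sigma$. Moreover, if $\sigma(\bn)\le\sigma_K(\Omega)$, then $n_j\le K$ for every $j$.
\end{lem}

\begin{proof}
Consider the quadratic form
\[
q_\sigma(u)=\int_\Omega|\nabla u|^2-\sigma\int_{\del\Omega}u^2,\qquad u\in H^1(\Omega).
\]
The associated self-adjoint operator on $L^2(\Omega)$ is the sum of the one-dimensional Robin operators. Hence the products $\prod_j\varphi_{n_j}(x_j)$, $\bn\in\N_0^d$, form a complete system of its eigenfunctions, with eigenvalues $E_\bn(\sigma)$. Its kernel is the Steklov eigenspace of $\sigma$. This proves the first assertion.

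The space $H^1(\Omega)$ is the $q_\sigma$-orthogonal sum of $H^1_0(\Omega)$ and the space of harmonic functions. On the first summand $q_\sigma$ is positive. On the second it is diagonalized by the Steklov eigenfunctions. Computing the negative index of $q_\sigma$ in two ways, we get
\[
\#\{\mathbf m\in\N_0^d:E_{\mathbf m}(\sigma)<0\}=\#\{l\ge0:\sigma_l<\sigma\}.
\]
Take $\sigma=\sigma(\bn)\le\sigma_K$. The right-hand side is at most $K$. The left-hand side is at least $n_j$, since replacing $n_j$ by any of $0,\dotsc,n_j-1$ makes $E_\bn(\sigma)$ negative.
\end{proof}

Thus the sequence $\sigma_1,\sigma_2,\dotsc$ is the increasing rearrangement of the numbers $\sigma(\bn)$. We fix a bijection between the indices $j\ge1$ and the labels that realizes this rearrangement.

\subsection{Reduction to counting coincidences}
The \emph{profile} of a vector $\nu\in\R^d$ relative to $\Omega$ is the probability measure
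\[
\mu_\Omega(\nu)=\frac1d\sum_{j=1}^d\delta_{(a_j,\nu_j)}
\]
on $\R^2$. Let $\Omega'$ be a second cuboid, of dimension $d'$, which may be equal to $\Omega$. We mark with a prime the objects attached to $\Omega'$.

\begin{defi}
A \emph{coincidence} is a pair $(\bn,\bn')$ of labels of $\Omega$ and $\Omega'$ with $\sigma(\bn)=\sigma'(\bn')$. Its \emph{height} is the largest entry of $(\bn,\bn')$. It is \emph{trivial} if $\mu_\Omega(\bn)=\mu_{\Omega'}(\bn')$.
\end{defi}

If the profiles are equal, then $E_\bn/d$ and $E'_{\bn'}/d'$ are the same function of $\sigma$, which explains the name. When $\Omega'=\Omega$, a coincidence is trivial exactly when $\bn'$ lies in the $G(\Omega)$-orbit of $\bn$.

\begin{prop}\label{prop:count}
For any two cuboids of dimensions $d$ and $d'$ and any $K\ge2$, there are at most $C(\log K)^\kappa$ non-trivial coincidences of height at most $K$. The constants $C$ and $\kappa$ depend only on $d$ and $d'$.
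\end{prop}

\section{Counting coincidences}\label{sec:counting}

\subsection{Two tools}
We say that a set $Y\subset\R^N$ has \emph{complexity at most $s$} if $N\le s$ and $Y$ is given by a Boolean combination of at most $s$ conditions $P=0$ or $P>0$. Here each $P$ is a polynomial of degree at most $s$, with arbitrary real coefficients, in the functions
\[
x_j,\quad e^{x_j},\quad \arctan x_j,\qquad 1\le j\le N .
\]
For $X\subset\R^n$, let $X^\alg$ be the union of all connected semialgebraic subsets of $X$ of positive dimension. The following is a special case of \cite[Theorem 1]{BNZ}, as we explain in Appendix \ref{app}.

\begin{thm}[Binyamini--Novikov--Zak]\label{thm:BNZ}
Let $X\subset\R^n$ be a coordinate projection of a set of complexity at most $s$, and suppose that $X^\alg=\varnothing$. Then for all $K\ge2$,
\[
\#\bigl(X\cap\Z^n\cap[-K,K]^n\bigr)\le C(\log K)^\kappa,
\]
where $C$ and $\kappa$ depend only on $s$.
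\end{thm}

The second tool is the functional analogue of Schanuel's conjecture \cite[Theorem 3]{Ax}.

\begin{thm}[Ax]\label{thm:Ax}
Let $y_1,\dotsc,y_D$, $D\ge1$, be germs of holomorphic functions of one variable, no non-trivial integer linear combination of which is constant. Then
\[
\trdeg_\C\C(y_1,\dotsc,y_D,e^{y_1},\dotsc,e^{y_D})\ge D+1 .
\]
\end{thm}

\subsection{The set of real coincidences}
Let $I=I_1\sqcup I_2$, where $I_1$ and $I_2$ index the coordinates of $\Omega$ and of $\Omega'$. We write $a_j$, $j\in I$, for the $d+d'$ parameters of the two cuboids. A \emph{type} is a map
\[
\tau:I\to\{\mathrm T,\mathrm H_0,\mathrm H_1,\mathrm L\}.
\]
Given $\tau$, put $\epsilon_j=1$ if $\tau(j)=\mathrm T$, and $\epsilon_j=-1$ otherwise. Let $Y_\tau$ be the set of all $(\nu,\sigma,b)\in\R^I\times(0,\infty)\times\R^I$ such that
\begin{align}
&b_j>0,\quad a_jb_j+\arctan(\sigma/b_j)=\pi\nu_j/2
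&&\text{if }\tau(j)=\mathrm T,\label{eq:T}\\
&b_j>0,\quad \nu_j=r,\quad b_j+\sigma=(-1)^re^{2a_jb_j}(b_j-\sigma)
&&\text{if }\tau(j)=\mathrm H_r,\label{eq:H}\\
&b_j=0,\quad \nu_j=1,\quad a_j\sigma=1
&&\text{if }\tau(j)=\mathrm L,\label{eq:L}
\end{align}
and such that, in addition,
\begin{gather}
\sum_{j\in I_1}\epsilon_jb_j^2=\sum_{j\in I_2}\epsilon_jb_j^2=0,\label{eq:harm}\\
\mu_\Omega(\nu|_{I_1})\ne\mu_{\Omega'}(\nu|_{I_2}).\label{eq:nontriv}
\end{gather}
Let $X_\tau\subset\R^I$ be the projection of $Y_\tau$ to the variable $\nu$.

\begin{lem}\label{lem:X}
Every non-trivial coincidence is an integer point of $X_\tau$ for some $\tau$. Each $X_\tau$ is a coordinate projection of a set whose complexity is bounded in terms of $d$ and $d'$ only.
\end{lem}

\begin{proof}
The first assertion follows from Lemma \ref{lem:interval}, with $\sigma$ the common eigenvalue and $b_j=|\lambda_{n_j}(a_j,\sigma)|^{1/2}$. Condition \eqref{eq:harm} expresses that $E_\bn(\sigma)=E'_{\bn'}(\sigma)=0$.

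For the second assertion, introduce new variables $x_j$, with $b_jx_j=\sigma$ in \eqref{eq:T} and $x_j=2a_jb_j$ in \eqref{eq:H}. Conditions \eqref{eq:T}--\eqref{eq:harm} then become polynomial, of degree at most two, in the variables and in $\arctan x_j$ and $e^{x_j}$. The parameters $a_j$ enter only as coefficients. Since these parameters are fixed, the validity of \eqref{eq:nontriv} depends only on which of the equalities $\nu_j=\nu_l$ hold. So \eqref{eq:nontriv} is a Boolean combination of at most $|I|^2$ linear equations.
\end{proof}

\subsection{Absence of algebraic arcs}

\begin{prop}\label{prop:arcs}
For all cuboids $\Omega,\Omega'$ and every type $\tau$, we have $X_\tau^\alg=\varnothing$.
\end{prop}

\begin{proof}
Suppose not. By semialgebraic cell decomposition, $X_\tau$ contains a semialgebraic arc $t\mapsto\nu(t)$, defined on an open interval, with $\nu_{j_0}(t)=t$ for some $j_0\in I$. The set $Y_\tau$ is definable in the o-minimal structure $\R_{\mathrm{an},\exp}$. By definable choice \cite[Chapter 6]{vdD}, the arc has a definable lift $(\nu(t),\sigma(t),b(t))\in Y_\tau$. By analytic cell decomposition \cite{vdDM}, this lift is real analytic on a subinterval.

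We regard the components of the lift as elements of the field $\mathcal M$ of meromorphic germs at a point of that subinterval. Let $F\subset\mathcal M$ be the subfield of germs that are algebraic over $\C(t)$. Then
\[
\trdeg_\C F=1,\qquad \nu_j\in F\quad\text{for all }j\in I .
\]

Let $J=\{j\in I:\tau(j)\ne\mathrm L\}$. For $j\in J$, put $\alpha_j=b_j$ if $\tau(j)=\mathrm T$, and $\alpha_j=\ii b_j$ otherwise. Thus $\alpha_j^2=\epsilon_jb_j^2$. As each $\alpha_j$ takes values either in $(0,\infty)$ or in $\ii(0,\infty)$, we have
\begin{equation}\label{eq:nonzero}
\alpha_j+\alpha_l\ne0\qquad\text{for all }j,l\in J,
\end{equation}
including the case $j=l$. Define the \emph{phases}
\begin{equation}\label{eq:y}
y_j=\ii\pi\nu_j-2\ii a_j\alpha_j,\qquad j\in J .
\end{equation}
In the case \eqref{eq:T} we have $y_j=2\ii\arctan(\sigma/b_j)$. In the case \eqref{eq:H} we have $y_j=\ii\pi r+2a_jb_j$, and $b_j\neq\sigma$ because $b_j+\sigma>0$. In both cases it follows that
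\begin{equation}\label{eq:exp}
e^{y_j}=\frac{\alpha_j+\ii\sigma}{\alpha_j-\ii\sigma}.
\end{equation}
Finally, let
\[
\Lambda=\Bigl\{m\in\Z^J:\sum_{j\in J}m_jy_j\text{ is constant}\Bigr\},\qquad D=|J|-\rank\Lambda .
\]
Thus $D$ is the dimension over $\Q$ of the span of the phases modulo constants.

\subsubsection*{Step 1: $D\ge1$}
Suppose that $D=0$, so that all the phases are constant. The index $j_0$ has type $\mathrm T$, since $\nu_{j_0}$ is not constant. By \eqref{eq:harm}, there is then an index $h$ of type $\mathrm H_0$ or $\mathrm H_1$. As $\nu_h$ is constant, \eqref{eq:y} shows that $\alpha_h$ is constant. Since $\alpha_h\ne0$, equation \eqref{eq:exp} for $h$ shows that $\sigma$ is constant. Since $\sigma\neq0$, the same equation for $j_0$ shows that $\alpha_{j_0}$ is constant. By \eqref{eq:y}, $\nu_{j_0}$ is constant, which is a contradiction.

\subsubsection*{Step 2: the eigenvalue is transcendental over the frequencies}
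Write $\alpha=(\alpha_j)_{j\in J}$. By \eqref{eq:y} and \eqref{eq:exp}, all the $y_j$ and $e^{y_j}$ belong to $F(\alpha,\sigma)$. We apply Theorem \ref{thm:Ax} to $D$ phases that are linearly independent over $\Q$ modulo constants. Since $\trdeg_\C F=1$, this gives
\begin{equation}\label{eq:lower}
\trdeg_F F(\alpha,\sigma)\ge D .
\end{equation}

We now bound $\trdeg_FF(\alpha)$ from above. By \eqref{eq:y},
\[
\sum_{j\in J}m_ja_j\alpha_j\in F\qquad\text{for every }m\in\Lambda .
\]
This is a linear system for $\alpha$, of rank $|J|-D$, with \emph{real} coefficients and right-hand sides in $F$. Hence
\[
\alpha=\alpha^0+\sum_{r=1}^Dz_rw^r,
\]
where $\alpha^0\in F^J$, the vectors $w^1,\dotsc,w^D\in\R^J$ are linearly independent, and $z_1,\dotsc,z_D\in F(\alpha)$. In particular, $F(\alpha)=F(z_1,\dotsc,z_D)$.

Adding the two equations \eqref{eq:harm} gives $\sum_{j\in J}\alpha_j^2=0$. This is a polynomial equation for $z_1,\dotsc,z_D$ over $F$. It is non-trivial, since the matrix of its quadratic part is the Gram matrix of $w^1,\dotsc,w^D$, which is positive definite. Therefore $\trdeg_FF(\alpha)\le D-1$. Comparing with \eqref{eq:lower}, we conclude that
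\begin{equation}\label{eq:equal}
\trdeg_FF(\alpha)=D-1\quad\text{and}\quad\sigma\text{ is transcendental over }F(\alpha).
\end{equation}
In particular $\sigma$ is not constant. By \eqref{eq:L}, no index has type $\mathrm L$, and so $J=I$.

\subsubsection*{Step 3: the relations between the phases}
Write $j\sim l$ if $\alpha_j=\alpha_l$ in $\mathcal M$. We claim that
\begin{equation}\label{eq:Lambda}
\Lambda=\Bigl\{m\in\Z^I:\ \sum_{l\sim j}m_l=0\ \text{ for every }j\in I\Bigr\}.
\end{equation}
If $j\sim l$, then $e^{y_j}=e^{y_l}$ by \eqref{eq:exp}, so $y_j-y_l$ is constant. Hence $\Lambda$ contains the right-hand side of \eqref{eq:Lambda}.

Conversely, let $m\in\Lambda$, and consider the rational function
\[
R(Z)=\prod_{l\in I}\Bigl(\frac{\alpha_l+\ii Z}{\alpha_l-\ii Z}\Bigr)^{m_l}
\]
of an indeterminate $Z$, with coefficients in $F(\alpha)$. By \eqref{eq:exp}, $R(\sigma)$ is a non-zero complex constant. Since $\sigma$ is transcendental over $F(\alpha)$, the function $R$ is identically equal to this constant. At $Z=\ii\alpha_j$, the factor $\alpha_l+\ii Z$ vanishes exactly when $l\sim j$. By \eqref{eq:nonzero}, none of the factors $\alpha_l-\ii Z$ vanishes there. The order of $R$ at this point is therefore $\sum_{l\sim j}m_l$, and it must be zero. This proves \eqref{eq:Lambda}.

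It follows from \eqref{eq:Lambda} that there are exactly $D$ equivalence classes.

\subsubsection*{Step 4: matching the sides}
Let $\zeta_1,\dotsc,\zeta_D$ be the values of $\alpha_j$ on the $D$ classes. Let $p_r$ and $p'_r$ be the numbers of elements of the $r$-th class in $I_1$ and in $I_2$. Then \eqref{eq:harm} and \eqref{eq:equal} become
\begin{equation}\label{eq:classes}
\sum_{r=1}^Dp_r\zeta_r^2=\sum_{r=1}^Dp'_r\zeta_r^2=0,
\qquad \trdeg_FF(\zeta_1,\dotsc,\zeta_D)=D-1 .
\end{equation}
Note that $D\ge2$, since the $\zeta_r$ are non-zero.

If the vectors $(p_r)$ and $(p_r')$ were linearly independent, two of the $\zeta_r^2$ would be linear combinations of the remaining ones. The transcendence degree in \eqref{eq:classes} would then be at most $D-2$. So these vectors are proportional. As their entries add up to $d$ and $d'$, we get
\begin{equation}\label{eq:prop}
p_r/d=p'_r/d',\qquad r=1,\dotsc,D.
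\end{equation}
In particular, all the $p_r$ are positive.

Next, no $\zeta_r$ belongs to $F$. Indeed, if $\zeta_1\in F$, say, then the first equation in \eqref{eq:classes} makes $\zeta_2$ algebraic over $F(\zeta_3,\dotsc,\zeta_D)$. Again the transcendence degree would be at most $D-2$.

Now let $j$ and $l$ belong to the $r$-th class. The difference
\[
y_j-y_l=\ii\pi(\nu_j-\nu_l)-2\ii(a_j-a_l)\zeta_r
\]
is constant, so $(a_j-a_l)\zeta_r\in F$. Hence $a_j=a_l$. Since $\alpha_j=\alpha_l$, we have $b_j=b_l$, and the two indices are either both governed by \eqref{eq:T} or both governed by \eqref{eq:H}. In either case the equation determines $\nu_j$ from $(a_j,b_j,\sigma)$, so $\nu_j=\nu_l$.

Thus the pair $(a_j,\nu_j)$ depends only on the class of $j$. By \eqref{eq:prop}, the profiles of $\nu|_{I_1}$ and $\nu|_{I_2}$ are equal along the arc. This contradicts \eqref{eq:nontriv}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:count}}
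There are $4^{d+d'}$ types. By Lemma \ref{lem:X}, every non-trivial coincidence of height at most $K$ is an integer point of some $X_\tau\cap[-K,K]^I$. By the same lemma and Proposition \ref{prop:arcs}, each $X_\tau$ satisfies the hypotheses of Theorem \ref{thm:BNZ}, with $s$ depending only on $d$ and $d'$. Summing over $\tau$ gives the result. \qed

\subsection{Proof of Theorem \ref{thm:main}}
By Lemma \ref{lem:labels}, the pairs $(j,l)$ counted in \eqref{eq:main} correspond to distinct coincidences of height at most $K$. In view of Proposition \ref{prop:count}, it suffices to show that cuboids which are not related have at most one trivial coincidence.

Let $(\bn,\bn')$ be a trivial coincidence, and let $(c_r,k_r)$, $r=1,\dotsc,D$, be the atoms of the common profile. Let $p_r$ and $p'_r$ be the numbers of coordinates of $\Omega$ and of $\Omega'$ that contribute to the $r$-th atom. The vectors $(p_r)$ and $(p_r')$ are proportional. Hence $p_r=pv_r$ and $p'_r=p'v_r$ for some positive integers $p$, $p'$ and $v_r$. It follows that $\Omega$ and $\Omega'$ are congruent to $\Omega_0^{p}$ and $\Omega_0^{p'}$, where
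\[
\Omega_0=\prod_{r=1}^D(-c_r,c_r)^{v_r}.
\]
If $D\ge2$, then $\Omega_0$ has dimension at least two, and the cuboids are related. So $D=1$. All the terms of $E_\bn$ are then equal, so they all vanish at $\sigma(\bn)$, and the same holds for $\bn'$. By Lemma \ref{lem:interval}, every entry of $\bn$ and $\bn'$ equals $1$. There is only one such pair. \qed

\section{Further results}\label{sec:further}

We use below that the eigenvalues of a $d$-dimensional cuboid satisfy Weyl's law: $\sigma_K\sim cK^{1/(d-1)}$ as $K\to\infty$, with $c>0$ depending on the cuboid. See \cite[Theorem 1.1]{GLPS}.

\subsection{Proof of Theorem \ref{thm:mult}}
We apply Proposition \ref{prop:count} with $\Omega'=\Omega$. The labels of a given eigenvalue form a union of $G(\Omega)$-orbits. If there is only one orbit, then the eigenvalue is regular by Lemma \ref{lem:labels}.

Suppose that an eigenvalue $\sigma\le\sigma_K$ is not regular. Then each of its labels $\bn$ is the first member of a non-trivial coincidence $(\bn,\bn')$, obtained by choosing $\bn'$ in another orbit. By Lemma \ref{lem:labels}, this coincidence has height at most $K$. Hence the eigenvalues $\sigma\le\sigma_K$ that are not regular have at most $C(\log K)^\kappa$ labels altogether. This proves (i). It also proves (ii) when $\sigma_K$ is not regular. A regular eigenvalue has multiplicity at most $d!$, so (ii) follows in general after increasing $C$. \qed

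\subsection{Proof of Corollary \ref{cor:sparse}}
By Weyl's law there is an integer $A\ge1$ such that $\sigma_K(\Omega)\le\sigma_{AK}(\Omega')$ for all $K\ge1$. Thus for every $j\in S\cap[1,K]$ there is an index $1\le l\le AK$ with $\sigma_j(\Omega)=\sigma_l(\Omega')$. If the cuboids are not congruent, Theorem \ref{thm:main} gives
\[
\#(S\cap[1,K])\le C(\log AK)^\kappa\qquad\text{for all }K\ge2,
\]
contrary to the hypothesis.

For the last assertion, note that isospectral cuboids have the same dimension by Weyl's law, and that in this case $S$ contains every $j\ge1$. \qed

\subsection{Proof of Corollary \ref{cor:unions}}
The spectrum of such a set is the union, with multiplicities, of the spectra of its components. Remove congruent pairs of components, one from each set, for as long as possible. The remaining sets are still isospectral.

Suppose that one of them still has a component $\Omega$. Every positive eigenvalue of $\Omega$ is an eigenvalue of one of the finitely many remaining components of the other set. For at least one such component $\Omega'$, the set $S$ of Corollary \ref{cor:sparse} has positive upper density. Hence $\Omega'$ is congruent to $\Omega$, and another pair could have been removed. This is a contradiction. \qed

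\subsection{Related cuboids}\label{sec:sharp}
We justify Remark \ref{rem:sharp}. Let $\Omega=\Omega_0^p$ and $\Omega'=\Omega_0^{p'}$, where $\Omega_0$ has dimension $d_0\ge2$, and let $d=d_0\max(p,p')$. If $\bn$ is a label of $\Omega_0$, then its $p$-fold and $p'$-fold repetitions are labels of $\Omega$ and $\Omega'$ with the same eigenvalue. By Weyl's law, for large $K$ the cuboid $\Omega_0$ has at least $cK^{(d_0-1)/(d-1)}$ labels with
\[
\sigma(\bn)<\min\bigl(\sigma_K(\Omega),\sigma_K(\Omega')\bigr),
\]
where $c>0$ does not depend on $K$. Distinct labels contribute distinct pairs to the left-hand side of \eqref{eq:main}.

\appendix

\section{Derivation of Theorem \ref{thm:BNZ}}\label{app}

Restricted sub-Pfaffian sets carry two measures of complexity, the format $\mathcal F$ and the degree $\mathcal D$; see \cite{BV} and \cite[Section 3]{BNZ}. For a projection of a restricted semi-Pfaffian set, both are bounded in terms of the number of variables, the length and degrees of the Pfaffian chain, and the number and degrees of the defining polynomials. They do not depend on any real coefficients.

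Theorem 1 of \cite{BNZ}, applied to rational points, states the following. If $X$ is a restricted sub-Pfaffian set of format $\mathcal F$ and degree $\mathcal D$, then the number of rational points of height at most $K$ in $X\setminus X^\alg$ is bounded by a polynomial in $\mathcal D$ and $\log K$. This polynomial depends only on $\mathcal F$.

Our sets are unbounded, and we deal with this exactly as in the proof of \cite[Corollary 1]{BNZ}. The functions
\[
f_j=e^{x_j},\qquad g_j=\frac1{1+x_j^2},\qquad h_j=\arctan x_j,\qquad 1\le j\le N,
\]
satisfy
\[
\del_jf_j=f_j,\qquad \del_jg_j=-2x_jg_j^2,\qquad \del_jh_j=g_j .
\]
They therefore form a Pfaffian chain of length $3N$ and degree $3$ on the whole of $\R^N$. Let $Y\subset\R^N$ have complexity at most $s$, and let $X$ be a coordinate projection of $Y$. For $M>0$, let $X_M$ be the projection of $Y\cap[-M,M]^N$. Then $X_M$ is a restricted sub-Pfaffian set whose format and degree are bounded in terms of $s$ alone, independently of $M$.

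Suppose that $X^\alg=\varnothing$. Since $X_M\subset X$, we also have $X_M^\alg=\varnothing$. Given $K$, the set $X\cap\Z^n\cap[-K,K]^n$ is finite, so it is contained in $X_M$ once $M$ is large enough. Its points have height at most $K$. Applying the theorem quoted above to $X_M$ gives the required bound.

\end{document}
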